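\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Sharp Exponents for Girth Five in Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiro and Verstra\"ete conjectured that the size of a largest subgraph of girth more than $\ell$ in the random $r$-uniform hypergraph $H_{n,p}^r$ is governed by a single exponent $\gamma=\gamma(\ell,r)$. For $\ell=4$ it was not known whether the upper bound $p^{1/(3r-4)}n^{3/2+o(1)}$ or the lower bound $p^{1/(2r-2)}n^{3/2-o(1)}$ is closer to the truth. For every $r\ge 3$ we show that the upper bound is attained at
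\[p=n^{-(3r-4)/8}\qquad\mbox{and}\qquad p=n^{-(3r-4)/10},\]
so the only possible value of $\gamma(4,r)$ is $(3r-4)/2$. This determines, up to a factor $n^{o(m)}$, the number of $r$-uniform hypergraphs of girth at least five with $m=n^{11/8}$ or $m=n^{7/5}$ edges. We also show that the conjecture is false for every odd $\ell\ge 5$. The conjecture for $\ell=4$ and general $p$ remains open.
\end{abstract}

\section{Introduction}

A \emph{Berge $\ell$-cycle} in an $r$-uniform hypergraph, or $r$-graph, consists of distinct \emph{core vertices} $v_1,\ldots,v_\ell$ and distinct hyperedges $e_1,\ldots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices being taken modulo $\ell$. We write $\C_{[\ell]}^r$ for the family of $r$-uniform Berge cycles of lengths $2,\ldots,\ell$, and an $r$-graph containing none of them has \emph{girth} more than $\ell$. Let $\N_m^r(n,\ell)$ count the $r$-graphs on $[n]$ with $m$ hyperedges and girth more than $\ell$. Let $H_{n,p}^r$ be the random $r$-graph on $[n]$ in which hyperedges appear independently with probability $p$, and let $\ex(H_{n,p}^r,\C_{[\ell]}^r)$ be the largest number of hyperedges in a subgraph of $H_{n,p}^r$ of girth more than $\ell$.

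For graphs these quantities were studied by F\"uredi~\cite{F}, by Kohayakawa, Kreuter and Steger~\cite{KKS}, and by Morris and Saxton~\cite{MS}. Spiro and Verstra\"ete~\cite{SV} took up the problem for hypergraphs and made the following conjecture, which they proved for $\ell=3$.

\begin{conjecture}[{\cite[Conjecture 3]{SV}}]\label{conj}
For $\ell,r\ge 3$ and $k=\lfloor \ell/2\rfloor$ there is $\gamma=\gamma(\ell,r)>0$ such that a.a.s.
\[
\ex(H_{n,p}^r,\C_{[\ell]}^r)=\begin{cases}
n^{1+\frac{1}{\ell-1}+o(1)} & n^{-r+1+\frac1{\ell-1}}\le p<n^{-\frac{\gamma(\ell-1-k)}{\ell-1}},\\
p^{\frac{1}{\gamma k}}n^{1+\frac1k+o(1)} & n^{-\frac{\gamma(\ell-1-k)}{\ell-1}}\le p\le 1.
\end{cases}
\]
\end{conjecture}

The first open case is $\ell=4$. Here the best upper bound is due to Spiro and Verstra\"ete for even $r$ and to Nie in general. Nie's bound applies even when only Berge $4$-cycles are forbidden, and it is related to work of Mubayi and Yepremyan~\cite{MY} on loose cycles.

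\begin{thm}[\cite{Nie,SV}]\label{thm:upper}
If $r\ge 3$ and $p\ge n^{-r+4/3}$, then a.a.s.
\[\ex(H_{n,p}^r,\C_{[4]}^r)\le \max\bigl\{n^{4/3},\,p^{\frac1{3r-4}}n^{3/2}\bigr\}\cdot n^{o(1)}.\]
\end{thm}

In the other direction, \cite{SV} gives the lower bound
\begin{equation}\label{eq:old}
\max\bigl\{n^{4/3},\,p^{\frac{1}{2r-2}}n^{3/2}\bigr\}\cdot n^{-o(1)}
\end{equation}
from $r$-graphs of girth five with $n^{3/2-o(1)}$ hyperedges, such as the triple systems of Lazebnik and Verstra\"ete~\cite{LV}. These bounds leave the range $r-1\le\gamma(4,r)\le(3r-4)/2$. Spiro and Verstra\"ete~\cite[Problem 2]{SV} asked whether the conjecture holds with $\gamma=5/2$ when $r=3$, and Nie~\cite{Nie} left open which of the two bounds is closer to the truth.

\medskip
\begin{center}
{\sc 1.1 Subgraphs of random $r$-graphs of girth five.}
\end{center}

Our main result shows, in every uniformity, that the exponent in the upper bound is the right one at two densities inside the disputed range.

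\begin{thm}\label{thm:main}
For every $r\ge 3$, a.a.s.
\[
\ex(H_{n,p}^r,\C_{[4]}^r)=\begin{cases}
n^{11/8+o(1)} & p=n^{-(3r-4)/8},\\
n^{7/5+o(1)} & p=n^{-(3r-4)/10}.
\end{cases}
\]
In both cases this is $p^{1/(3r-4)}n^{3/2+o(1)}$. Consequently Conjecture~\ref{conj} for $\ell=4$ is false for every value of $\gamma$ other than $(3r-4)/2$.
\end{thm}

The lower bound in Theorem~\ref{thm:main} is the case $p=p_s$ of the following result.

\begin{thm}\label{thm:lower}
Let $r\ge 3$, $s\in\{2,3\}$ and $p_s=n^{-(3r-4)/(2s+4)}$. Then a.a.s.
\[
\ex(H_{n,p}^r,\C_{[4]}^r)=\begin{cases}
\Omega\Bigl(n\,(pn^{r-1})^{\frac{s+1}{(2s+1)(r-1)+1}}\Bigr) & n^{-r+4/3}\le p\le p_s,\\[2mm]
\Omega\Bigl(p^{\frac{s-1}{(2s+1)(3r-4)}}\,n^{1+\frac{s}{2s+1}}\Bigr) & p_s\le p\le n^{-\frac{3r-4}{6s+6}}.
\end{cases}
\]
\end{thm}

For $p=n^{-x}$ this improves (\ref{eq:old}) by a power of $n$ whenever
\[\frac{(r-1)(3r-4)}{17r-24}<x<\frac{4r-5}{9}.\]
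When $r=3$ and $0\le x\le 5/3$, the exponent of $n$ in the upper bound is $\max\{4/3,\,3/2-x/5\}$, and the exponent in the best lower bound is now as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
x & [0,\frac{10}{27}] & [\frac{10}{27},\frac12] & [\frac12,\frac{10}{17}] & [\frac{10}{17},\frac58] & [\frac58,\frac79] & [\frac79,\frac53]\\ \hline
\mbox{exponent} & \frac32-\frac x4 & \frac{10}{7}-\frac{2x}{35} & \frac{23-4x}{15} & \frac75-\frac{x}{25} & \frac{17-3x}{11} & \frac43
\end{array}
\]
The two exponents agree at $x=0$, $1/2$, $5/8$ and for $x\ge 5/6$, and they never differ by more than $1/54$. We are not able to close the remaining gap.

The bound (\ref{eq:old}) comes from mapping $H_{n,p}^r$ to a smaller $r$-graph of girth five. We map it instead to an $r$-graph of girth two, in which a pair of vertices lies in as many as $q^{r-2}$ hyperedges. This multiplies the number of available hyperedges by about $q^{r-2}$. The gain can be kept because the shadow of our $r$-graph is as dense as an extremal $C_4$-free graph, up to a constant factor, while each of its edges lies in only $O(q^2)$ four-cycles. The construction uses point sets related to nearly perfect $q$-ary codes of minimum distance five.

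\medskip
\begin{center}
{\sc 1.2 Counting $r$-graphs of girth five.}
\end{center}

The main theorem of \cite{SV} gives $\N_m^r(n,4)\le \N_m^2(n,4)^{(3r-4)/2}$ for even $r$. It was shown there to be essentially sharp for $m=\Theta(n^{4/3})$, where a random $r$-graph has girth at least five with probability $e^{-O(m)}$. For much larger $m$ the count for graphs drops: Morris and Saxton~\cite{MS} proved $\N_m^2(n,4)\le (n^3/m^2)^m n^{o(m)}$ when $m\ge n^{4/3}(\log n)^2$. We show that the exponent $(3r-4)/2$ is still needed after this drop.

\begin{thm}\label{thm:count}
Let $r\ge 3$, and let $m=\lfloor n^{11/8}\rfloor$ or $m=\lfloor n^{7/5}\rfloor$. Then
\[\N_m^r(n,4)=\Bigl(\frac{n^3}{m^2}\Bigr)^{\frac{3r-4}{2}m+o(m)}.\]
\end{thm}

The new content is the lower bound, as the upper bound is deduced from Theorem~\ref{thm:upper}.

\medskip
\begin{center}
{\sc 1.3 Odd values of $\ell$.}
\end{center}

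For odd $\ell\ge5$ no exponent $\gamma$ works.

\begin{thm}\label{thm:odd}
Conjecture~\ref{conj} is false for every odd $\ell\ge 5$ and every $r\ge 3$.
\end{thm}

This is a short deduction from work of Nie and Spiro~\cite{NS}, which rests on the theorem of Conlon, Lee and Sidorenko~\cite{CLS} that loose odd cycles are not Sidorenko.

\medskip

\textbf{Notation.} We abbreviate ``with probability tending to $1$ as $n\to\infty$'' to a.a.s. Implied constants may depend on $r$ and $\ell$. The \emph{shadow} of a hypergraph is the graph formed by the pairs that lie in a hyperedge. Throughout, $q$ is a large prime with $q\equiv 5\pmod{12}$. Thus $-1$ is a square in $\F_q$, every element of $\F_q$ is a cube, and $3$ divides $q^2-1$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:lower}}

Call a set $Y$ of vectors over $\F_q$ \emph{good} if any three of its elements are linearly independent, and there is no relation $c_1y_1+\cdots+c_4y_4=0$ in which $y_1,\ldots,y_4\in Y$ are distinct and $c_1,\ldots,c_4$ are nonzero squares.

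Sets of about $q^s$ vectors in $\F_q^{2s+2}$ with \emph{any} four independent are known for $s=2,3$. For $s=3$ they come from the Desarguesian ovoid, and for $s=2$ they are due to Cooperstein; see Pavese~\cite{P1,P2}. Our set for $s=3$ is the affine part of the known one. The weaker notion of a good set allows one short proof for both cases. Quadratic characters are used in a similar way by Ruzsa~\cite{R}.

\begin{lem}\label{lem:good}
For $s\in\{2,3\}$ there is a good set $Y\subseteq\F_q^{2s+2}$ with $|Y|=q^s$.
\end{lem}

\begin{proof}
Let $\Tr:\F_{q^s}\to\F_q$ be the trace. We define maps $f:\F_{q^s}\to\F_{q^s}$ and $g:\F_{q^s}\to\F_q$ by
\[
f(x)=x^2,\quad g(x)=\Tr(\kappa x^3)\quad\mbox{if }s=2,\qquad\qquad
f(x)=x^{q+q^2},\quad g(x)=x^{1+q+q^2}\quad\mbox{if }s=3.
\]
For $s=2$ the element $\kappa\neq0$ is chosen so that $\omega/\kappa$ is not a cube in $\F_{q^2}$, where $\omega\F_q$ is the kernel of $\Tr$. Over $\F_q$, the maps $f$ and $g$ are homogeneous of degrees $2$ and $3$. Put
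\[y(x)=(1,x,f(x),g(x))\in\F_q^{2s+2},\qquad Y=\{y(x):x\in\F_{q^s}\}.\]
We use three facts.
\begin{itemize}
\item[(a)] \emph{If $x\ne0$, then $f(x)\ne0$ and $g(x)\ne0$.} This is clear except for $g$ when $s=2$. In that case $g(x)=0$ gives $\kappa x^3=c\omega$ with $c\in\F_q^*$. Then $\omega/\kappa=x^3/c$ is a cube, a contradiction.

\item[(b)] \emph{If $v,w\neq 0$ and $f(w)=cf(v)$ with $c$ a square in $\F_q^*$, then $w\in\F_qv$.} For $s=2$ take square roots, and for $s=3$ use $f(x)=g(x)/x$.

\item[(c)] \emph{For each $h$, the vector $y(x+h)$ is an $\F_q$-linear function of $y(x)$.} Indeed, $f(x+h)-f(x)$ is affine in $x$. Up to a term affine in $x$, the difference $g(x+h)-g(x)$ equals $3\Tr(\kappa hf(x))$ if $s=2$ and $\Tr(hf(x))$ if $s=3$.
\end{itemize}

Suppose that $\sum_{i=1}^j c_iy(x_i)=0$, where $1\le j\le 4$, the $x_i$ are distinct, the $c_i$ are nonzero, and the $c_i$ are squares if $j=4$. By (c) the relation is preserved when all the $x_i$ are translated by the same element. We claim that the $x_i$ lie on an affine $\F_q$-line. For $j\le 3$ this follows from $\sum c_i=0$ and $\sum c_ix_i=0$.

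Let $j=4$. We cannot have $c_2=c_3=c_4=-c_1$, since $\sum c_i=0$ and $q$ is odd. After reordering we may therefore assume that $b=c_1+c_2=-(c_3+c_4)$ is nonzero. Translate so that $c_1x_1+c_2x_2=0$, and hence also $c_3x_3+c_4x_4=0$. With $v=x_1-x_2$ and $w=x_3-x_4$ we have
\[x_1=\frac{c_2}{b}v,\qquad x_2=-\frac{c_1}{b}v,\qquad x_3=-\frac{c_4}{b}w,\qquad x_4=\frac{c_3}{b}w.\]
The equation $\sum c_if(x_i)=0$ now reads $c_1c_2f(v)=c_3c_4f(w)$. By (b) we get $w\in\F_qv$, which proves the claim.

We may thus assume $x_i=\tau_iv$ with $v\ne0$ and distinct $\tau_i\in\F_q$. Then $y(x_i)=(1,\tau_iv,\tau_i^2f(v),\tau_i^3g(v))$, so (a) gives $\sum_i c_i\tau_i^a=0$ for $a=0,1,2,3$. Since $j\le4$, this Vandermonde system forces every $c_i$ to vanish, a contradiction.
\end{proof}

We will place hyperedges on the lines whose directions lie in $Y$. These lines form many parallelograms, and the next lemma is used to keep them out of the shadow.

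\begin{lem}\label{lem:classes}
There are pairwise disjoint sets $I_{ij}$ of nonzero squares in $\F_q$, indexed by the ordered pairs of distinct $i,j\in[r]$, such that $I_{ji}=-I_{ij}$ and the set
\[T=\{(t_1,\ldots,t_r)\in\F_q^r:\ t_1=0\mbox{ and }t_j-t_i\in I_{ij}\mbox{ for all }i\ne j\}\]
has size $\Omega(q^{r-1})$.
\end{lem}

\begin{proof}
Colour each pair of elements of $\F_q$ according to whether its difference is a square. By Ramsey's theorem and averaging there are $\Omega(q^r)$ monochromatic $r$-sets. Multiplication by a non-square exchanges the colours, so there are $\Omega(q^r)$ tuples $(t_1,\ldots,t_r)$ whose differences are all nonzero squares. In all but $O(q^{r-1})$ of them, the $r(r-1)$ differences $t_j-t_i$ are distinct.

For each pair $\{c,-c\}$ of nonzero squares, independently choose a uniformly random ordered pair $(i,j)$, and put $c$ in $I_{ij}$ and $-c$ in $I_{ji}$. Each tuple as above with distinct differences satisfies all the conditions $t_j-t_i\in I_{ij}$ with probability $(r(r-1))^{-\binom r2}$. Hence for some choice $\Omega(q^r)$ tuples satisfy them. The conditions are invariant under translation, so exactly a $1/q$ fraction of these tuples have $t_1=0$.
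\end{proof}

Fix $s\in\{2,3\}$ and take $Y$, $I_{ij}$ and $T$ from these lemmas. Let $J$ be the $r$-partite $r$-graph on $[r]\times\F_q^{2s+2}$ with hyperedges
\[\{(i,z+t_iy):i\in[r]\},\qquad z\in\F_q^{2s+2},\quad y\in Y,\quad t\in T.\]
Two vertices $(i,z)$ and $(j,z')$ that are adjacent in the shadow of $J$ satisfy $i\neq j$ and $z'-z=cy$ with $c\in I_{ij}$ and $y\in Y$. No two elements of $Y$ are proportional, so the edge determines $c$ and $y$. We call $y$ the \emph{direction} of the edge, and we call the $rq$ vertices in $[r]\times(z+\F_qy)$ its \emph{line}. It follows that different triples $(z,y,t)$ give different hyperedges, so
\begin{equation}\label{eq:eJ}
e(J)=q^{2s+2}\,|Y|\,|T|=\Omega(q^{3s+r+1}).
\end{equation}
A hyperedge through a given pair lies in the line of that pair, so each pair is in at most $q^{r-2}$ hyperedges. The key property of $J$ is the following.

\begin{lem}\label{lem:line}
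Every cycle of length $3$ or $4$ in the shadow of $J$ is contained in the line of each of its edges.
\end{lem}

\begin{proof}
Let the cycle have vertices $(i_a,z_a)$, and write $z_{a+1}-z_a=c_ay_a$ with $c_a\in I_{i_ai_{a+1}}$ and $y_a\in Y$. Then $\sum c_ay_a=0$, and it suffices to show that all the $y_a$ are equal.

Each $c_a$ is a nonzero square and $Y$ is good, so at most three distinct directions occur. These are linearly independent, so for each direction the corresponding coefficients $c_a$ sum to zero. In particular no direction occurs exactly once. The only case left to exclude is a $4$-cycle with two directions, each occurring twice.

In that case $y_a=y_1$ and $c_a=-c_1$ for some $a\ne1$. Now $-c_1\in I_{i_2i_1}$ and the sets $I_{ij}$ are disjoint, so $i_a=i_2$ and $i_{a+1}=i_1$. If $a=3$, then $i_3=i_2$, which is impossible for adjacent vertices. If $a=2$, then $(i_3,z_3)=(i_1,z_1)$, and if $a=4$, then $(i_4,z_4)=(i_2,z_2)$. Both contradict the distinctness of the vertices.
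\end{proof}

We now take a random subgraph of a blow-up of $J$. The device of keeping only a matching between two blown-up vertices is taken from the lower bounds of Morris and Saxton~\cite{MS}, and it also underlies the local isomorphisms of \cite{SV}.

\begin{prop}\label{prop:lift}
Let $\sigma\ge1$ be an integer and let $0<\rho\le1$ satisfy $q^2\rho^3\le\sigma$. If $n\ge rq^{2s+2}\sigma$ and $p=\rho\, q^{2-r}\sigma^{1-r}$, then
\[\E[\ex(H_{n,p}^r,\C_{[4]}^r)]=\Omega(\rho\,\sigma q^{3s+3}).\]
\end{prop}

\begin{proof}
Replace each vertex of $J$ by a class of $\sigma$ vertices, and each hyperedge by the complete $r$-partite $r$-graph on the corresponding classes. This gives an $r$-graph $B$ with $e(J)\sigma^r$ hyperedges, which we place on $[n]$. Each pair of vertices lies in at most $(q\sigma)^{r-2}$ hyperedges of $B$.

Let $\epsilon=1/(6r^4)$, and form $B'$ by keeping each hyperedge of $B\cap H_{n,p}^r$ independently with probability $\epsilon$. The expected number of hyperedges of $B'$ through any pair is at most
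\[\pi:=\epsilon p(q\sigma)^{r-2}=\epsilon\rho/\sigma.\]
Call a hyperedge $e\in B'$ \emph{bad} if one of the following holds.
\begin{itemize}
\item[(1)] There are distinct $v,w\in e$ and a hyperedge $e'\ne e$ of $B'$ which contains $v$ and a vertex in the class of $w$, possibly $w$ itself.
\item[(2)] The hyperedge $e$ belongs to a Berge cycle of length $3$ or $4$ in $B'$ whose core vertices lie in distinct classes.
\end{itemize}

We claim that the hyperedges which are not bad form an $r$-graph of girth more than $4$. The hyperedges of a Berge $2$-cycle satisfy (1). In a Berge cycle of length $3$ or $4$, consecutive core vertices lie in distinct classes, since $B$ is $r$-partite. So either (2) applies, or the cycle has length $4$ and two opposite core vertices, say $v_1$ and $v_3$, share a class. In the latter case $e_1$ satisfies (1) with $v=v_2$, $w=v_1$ and $e'=e_2$. This proves the claim.

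Now fix $e\in B$ and condition on $e\in B'$. The probability of (1) is at most $r^2\sigma\pi\le r^2\epsilon$. For (2), the classes of the core vertices form a cycle in the shadow of $J$. There are at most $r^2$ choices for the two consecutive core vertices assigned to $e$. By Lemma~\ref{lem:line} there are then at most $rq\sigma$ choices for each of the other core vertices. The hyperedges of a Berge cycle are distinct and so appear independently. Hence the probability of (2) is at most
\[r^2\bigl(rq\sigma\pi^2+(rq\sigma)^2\pi^3\bigr)\le r^4\epsilon\Bigl(\frac{q\rho^2}{\sigma}+\frac{q^2\rho^3}{\sigma}\Bigr)\le 2r^4\epsilon,\]
where we used $q^2\rho^3/\sigma\le1$ and $(q\rho^2/\sigma)^2=(q^2\rho^3/\sigma)(\rho/\sigma)\le1$.

Thus $e$ is bad with probability at most $3r^4\epsilon=1/2$. By (\ref{eq:eJ}), the expected number of hyperedges of $B'$ which are not bad is at least $\frac12\epsilon p\,e(J)\sigma^r=\Omega(\rho\,\sigma q^{3s+3})$.
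\end{proof}

To pass from expectations to a.a.s.\ statements we use a standard variance bound.

\begin{lem}\label{lem:conc}
If $X=\ex(H_{n,p}^r,\C_{[\ell]}^r)$ and $\E[X]\to\infty$, then a.a.s.\ $X\ge \E[X]/2$.
\end{lem}

\begin{proof}
Let $X_e$ be the value of $X$ when the $r$-set $e$ is removed from $H_{n,p}^r$. Then $X-X_e\in\{0,1\}$, and $X_e=X$ unless $e$ lies in every extremal subgraph. The Efron--Stein inequality (see \cite[Chapter 3]{BLM}) gives $\mathrm{Var}(X)\le\E[\sum_e(X-X_e)^2]\le\E[X]$. The result follows from Chebyshev's inequality.
\end{proof}

\medskip

{\bf Proof of Theorem~\ref{thm:lower}.} We first deal with rounding. Suppose that real numbers $Q\to\infty$, $S\ge1$ and $0<R\le1$ satisfy
\begin{equation}\label{eq:params}
Q^2R^3\le S,\qquad n=Q^{2s+2}S,\qquad p=RQ^{2-r}S^{1-r}.
\end{equation}
By the prime number theorem for arithmetic progressions there is a prime $q\equiv5\pmod{12}$ between $Q/(4r)$ and $Q/(2r)$. Put $\sigma=\lceil S\rceil\le 2S$ and $\rho=pq^{r-2}\sigma^{r-1}$. Then $rq^{2s+2}\sigma\le n$, and
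\[(4r)^{2-r}R\le\rho\le 2r^{2-r}R\le R.\]
In particular $q^2\rho^3\le\sigma$. Proposition~\ref{prop:lift} and Lemma~\ref{lem:conc} now give, provided $nRQ^{s+1}\to\infty$, that a.a.s.
\begin{equation}\label{eq:bound}
\ex(H_{n,p}^r,\C_{[4]}^r)=\Omega(nRQ^{s+1}).
\end{equation}

For $n^{-r+4/3}\le p\le p_s$, take
\[R=1,\qquad Q=(pn^{r-1})^{\frac1{(2s+1)(r-1)+1}},\qquad S=n/Q^{2s+2}.\]
The two equations in (\ref{eq:params}) hold, and $Q\to\infty$ since $pn^{r-1}\ge n^{1/3}$. The inequality $Q^2\le S$ is equivalent to $p\le p_s$. So (\ref{eq:bound}) gives the first bound.

For $p_s\le p\le n^{-(3r-4)/(6s+6)}$, let $u=p^{-1/(3r-4)}$, so that $u^{2s+4}\le n\le u^{6s+6}$. Take
\[Q=(n/u^3)^{\frac1{2s+1}},\qquad R=u/Q,\qquad S=u^3/Q.\]
The bounds on $u$ say that $u\le Q\le u^3$, so $Q\to\infty$, $R\le1$ and $S\ge1$. All three conditions in (\ref{eq:params}) hold with equality. Finally $nRQ^{s+1}=nu\,Q^s=n^{1+\frac{s}{2s+1}}u^{-\frac{s-1}{2s+1}}$, which gives the second bound. \hfill$\blacksquare$

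\medskip

{\bf Proof of Theorem~\ref{thm:main}.} At $p=p_s$, Theorem~\ref{thm:lower} gives a.a.s.\ a subgraph of girth more than $4$ with $\Omega(n^{(3s+5)/(2s+4)})$ hyperedges. Since
\[p_s^{\frac1{3r-4}}n^{3/2}=n^{\frac{3s+5}{2s+4}}>n^{4/3},\]
Theorem~\ref{thm:upper} gives a matching upper bound. The exponent is $11/8$ for $s=2$ and $7/5$ for $s=3$.

If Conjecture~\ref{conj} holds for $\ell=4$ with a given $\gamma$, then at $p=p_2$ it says
\[\frac{11}{8}=\max\Bigl\{\frac43,\ \frac32-\frac{3r-4}{16\gamma}\Bigr\},\]
and so $\gamma=(3r-4)/2$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:count}}

Markov's inequality turns lower bounds on $\ex(H_{n,p}^r,\C_{[\ell]}^r)$ into lower bounds on $\N_m^r(n,\ell)$. The next lemma is a converse. Its proof uses the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

\begin{lem}\label{lem:plant}
If $0<p<1$ and $\N_m^r(n,\ell)>0$, then for every integer $j\ge0$,
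\[\Pr[\ex(H_{n,p}^r,\C_{[\ell]}^r)\le j]\le\frac{2^mn^{rj}}{p^m\,\N_m^r(n,\ell)}.\]
\end{lem}

\begin{proof}
Let $\mathcal A$ be the family of $r$-graphs counted by $\N_m^r(n,\ell)$. For an $r$-graph $Z$ on $[n]$, let $X(Z)$ be the number of members of $\mathcal A$ contained in $Z$. Choose $A\in\mathcal A$ uniformly at random, independently of $H=H_{n,p}^r$. For every $Z$,
\[\Pr[H\cup A=Z]=\frac{X(Z)}{|\mathcal A|}\,p^{e(Z)-m}(1-p)^{\binom nr-e(Z)}=\frac{X(Z)}{p^m|\mathcal A|}\Pr[H=Z].\]
Summing over $Z$ shows that $X(H\cup A)\le 2^mn^{rj}$ with probability at most $2^mn^{rj}/(p^m|\mathcal A|)$.

At most $2^mn^{rj}$ $r$-graphs have $j$ or fewer hyperedges outside $A$. So if $X(H\cup A)>2^mn^{rj}$, then some $A'\in\mathcal A$ contained in $H\cup A$ has more than $j$ hyperedges outside $A$. These hyperedges form a subgraph of $H$ of girth more than $\ell$.
\end{proof}

We now prove Theorem~\ref{thm:count}. Write $m=\lfloor n^{(3s+5)/(2s+4)}\rfloor$ with $s\in\{2,3\}$. Then $(n^3/m^2)^{(3r-4)/2}=(1+o(1))/p_s$, so we must show that $\N_m^r(n,4)=p_s^{-m}n^{o(m)}$. Fix a small $\delta>0$.

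For $p=p_sn^{\delta}$, the second bound in Theorem~\ref{thm:lower} exceeds $m$ by a power of $n$. Thus $H_{n,p}^r$ a.a.s.\ contains an $r$-graph with $m$ hyperedges and girth more than $4$. Markov's inequality gives $\N_m^r(n,4)\ge\frac12p_s^{-m}n^{-\delta m}$ for large $n$.

For $p=p_sn^{-\delta}$ and $j=\lfloor\delta m/r\rfloor$, Theorem~\ref{thm:upper} shows that a.a.s.
\[\ex(H_{n,p}^r,\C_{[4]}^r)\le m\,n^{-\delta/(3r-4)+o(1)}\le j.\]
Lemma~\ref{lem:plant} then gives $\N_m^r(n,4)\le2^{m+1}p_s^{-m}n^{2\delta m}$ for large $n$. As $\delta$ is arbitrary, this proves Theorem~\ref{thm:count}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:odd}}

A Berge cycle is \emph{loose} if consecutive hyperedges share exactly one vertex and the other pairs of hyperedges are disjoint. We use the following case of the result of Nie and Spiro on $r$-partite $r$-graphs of odd girth.

\begin{prop}[\cite{CLS,NS}]\label{prop:NS}
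For $r\ge3$ and odd $\ell\ge5$ there is $\epsilon>0$ with the following property. If $\delta\ge0$ and $p=n^{-r+1+\frac1{\ell-1}+\delta}\le 1$, then a.a.s.\ $H_{n,p}^r$ has a subgraph with at least $n^{1+\frac1{\ell-1}+\epsilon\delta-o(1)}$ hyperedges and no loose $\ell$-cycle.
\end{prop}

Let $\ell=2k+1$ with $k\ge2$, and suppose that Conjecture~\ref{conj} holds with exponent $\gamma$. Put $\lambda=\lceil(r-2)/(\ell-2)\rceil$. By \cite[Theorem 1.5]{SV}, if $p=n^{-x}$ with $x>0$ small, then a.a.s.
\[\ex(H_{n,p}^r,\C_{[\ell]}^r)\le p^{\frac1{(r-1+\lambda)k}}n^{1+\frac1k+o(1)}.\]
It follows that $\gamma\le r-1+\lambda\le2r-3$. The first range in the conjecture ends at $p=n^{-\gamma/2}$, so a.a.s.
\begin{equation}\label{eq:flat}
\ex(H_{n,p}^r,\C_{[\ell]}^r)=n^{1+\frac1{2k}+o(1)}\qquad\mbox{for }n^{-r+1+\frac1{2k}}\le p<n^{-r+\frac32}.
\end{equation}

Let $\delta=1/(8k^2)$ and $p=n^{-r+1+\frac1{2k}+\delta}$. As $k\ge2$, this lies in the range of (\ref{eq:flat}). For $2\le j\le2k$, the expected number of Berge $j$-cycles in $H_{n,p}^r$ is at most
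\[n^j(pn^{r-2})^j\le(pn^{r-1})^{2k}=n^{1+\frac1{4k}}.\]
So a.a.s.\ there are $o(n^{1+\frac1{2k}})$ Berge cycles of length less than $\ell$. Take the subgraph given by Proposition~\ref{prop:NS} and delete one hyperedge from each such cycle that it contains. At least $n^{1+\frac1{2k}+\epsilon\delta-o(1)}$ hyperedges remain.

A Berge $\ell$-cycle in the remaining $r$-graph would have to be loose, since any further intersection of its hyperedges creates a shorter Berge cycle. The remaining $r$-graph therefore has girth more than $\ell$, contradicting (\ref{eq:flat}). \hfill$\blacksquare$

\section{Concluding remarks}

$\bullet$ The assumption $s\in\{2,3\}$ was used only in Lemma~\ref{lem:good}. For any $s>1$ with $2s$ an integer, good sets of size $q^{s-o(1)}$ in $\F_q^{2s+2}$ would show that Theorem~\ref{thm:upper} is sharp at $p=n^{-(3r-4)/(2s+4)}$. Our construction stops at $s=3$ because, by the Chevalley--Warning theorem, a cubic form in four or more variables over $\F_q$ has a nontrivial zero.

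\begin{problem}
Are there good sets of size $q^{s-o(1)}$ in $\F_q^{2s+2}$ for $s=3/2$ or for $s=4$?
\end{problem}

$\bullet$ Suppose that a.a.s.\ $\ex(H_{n,p}^r,\C_{[4]}^r)=n^{\phi(x)+o(1)}$ when $p=n^{-x}$. On the interval $[0,(3r-4)/6]$, the function $\phi$ is at most $3/2-x/(3r-4)$ by Theorem~\ref{thm:upper}, with equality at two interior points by Theorem~\ref{thm:main}. A convex function with these properties must equal $3/2-x/(3r-4)$ on the whole interval. So for $\ell=4$ the conjectured formula holds at every $p=n^{-x}$ if and only if $\phi$ is convex on this interval. We do not know whether it is. Our results place the end of the range in which $\phi=4/3$ between $x=(4r-5)/9$ and $x=(3r-4)/6$.

\begin{problem}
For $r=3$, is $\phi(x)>4/3$ for every $x<5/6$?
\end{problem}

$\bullet$ Spiro and Verstra\"ete~\cite[Problem 3]{SV} asked whether $p^m\N_m^r(n,\ell)\to\infty$ forces $H_{n,p}^r$ to have a subgraph of girth more than $\ell$ with $m$ hyperedges. Lemma~\ref{lem:plant} gives this up to a logarithmic factor: if $p^m\N_m^r(n,\ell)\ge1$ and $m/\log n\to\infty$, then a.a.s.\ $\ex(H_{n,p}^r,\C_{[\ell]}^r)=\Omega(m/\log n)$.

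Indeed, if $p<1/8$, then the lemma with $8p$ in place of $p$ and $j=\lfloor m/(r\log_2n)\rfloor$ has failure probability at most $2^{-m}$. Keeping each hyperedge with probability $1/8$ gives $\E[\ex(H_{n,p}^r,\C_{[\ell]}^r)]\ge j/16$. If $p\ge1/8$, then a single $r$-graph with $m$ hyperedges and girth more than $\ell$ shows that this expectation is at least $m/8$. In both cases Lemma~\ref{lem:conc} completes the proof.

\end{document}
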